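\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-cyclic coverings of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study \'etale Galois coverings of hyperelliptic curves with non-cyclic group to which the hyperelliptic involution lifts. These include all non-cyclic abelian \'etale coverings. We prove that, in every genus and for every group, the polarised Prym variety determines such a covering, with exactly two exceptional families. Both occur in genus 2: they are the coverings with group $S_3$ and the isotropic Klein coverings. On the latter the Prym map has degree 2, which corrects a statement of Bor\'owka and Ortega.
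\end{abstract}
\maketitle

\section{Introduction}

The Prym variety of a covering $f:X\to C$ of smooth complex projective curves is the identity component $P$ of the kernel of the norm map $JX\to JC$, polarised by the restriction $\Xi$ of the theta divisor. The Prym--Torelli problem asks whether $(P,\Xi)$ determines $f$. For \'etale double coverings this holds generically in genus at least 7 (\cite{FS}), but not everywhere (\cite{D}). For double coverings of curves of positive genus with at least six branch points the Prym map is injective (\cite{NO}). For \'etale cyclic coverings of hyperelliptic curves, generic or global injectivity is known in many degrees (\cite{NOS,NOPS,BNOS,Sh}).

The smallest non-cyclic group is $\ZZ_2^2$. The \'etale coverings with this group are called Klein coverings. They are isotropic or non-isotropic according to the behaviour of the Weil pairing on the defining subgroup of $JC[2]$. The main theorem of Bor\'owka and Ortega in \cite{BO1} states that in genus 2 the Prym map is injective in both cases. The same authors later proved injectivity when $X$ is hyperelliptic (\cite{BO2}) and when $C$ is hyperelliptic of genus 3 (\cite{BO3}). In genus 2, Bor\'owka and Shatsila proved injectivity for $\ZZ_3^2$ and generic finiteness for every non-cyclic abelian group (\cite{BS}).

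Our aim is to treat all groups and all genera at once. We call an \'etale Galois covering $f:X\to H$ of a hyperelliptic curve \emph{symmetric} if the hyperelliptic involution lifts to $X$. The main result is the following.

\begin{thm}\label{main}
Let $f:X\to H$ be a symmetric covering of a hyperelliptic curve of genus $g\geq2$ with non-cyclic Galois group $G$. Assume that we are in neither of the following cases:
\begin{enumerate}
\item[(a)] $g=2$ and $f$ is an isotropic Klein covering;
\item[(b)] $g=2$ and $G\simeq S_3$.
\end{enumerate}
If $f'$ is any \'etale covering of a curve of genus at least $2$ whose polarised Prym variety is isomorphic to that of $f$, then $f'\simeq f$.

Both exceptions are necessary. In case \textup{(a)} the Prym map has degree $2$ onto its image, and in case \textup{(b)} it is not injective.
\end{thm}

We do not assume that $f'$ is Galois, that its base is hyperelliptic, or that its degree and base genus are those of $f$. Symmetry is often automatic (Lemma \ref{lem:lift}), which gives the following.

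\begin{cor}
Let $G$ be a finite non-cyclic group.
\begin{enumerate}
\item If $G$ is abelian, the Prym map of \'etale $G$-coverings of hyperelliptic curves of genus $g\geq 2$ is injective, unless $g=2$ and $G=\ZZ_2^2$.
\item If $G$ has an abelian subgroup of index $2$, the Prym map of \'etale $G$-coverings of genus $2$ curves is injective, unless $G=\ZZ_2^2$ or $G=S_3$.
\end{enumerate}
\end{cor}

Case (a) shows that the isotropic half of \cite[Theorem 1.1]{BO1} does not hold as stated. We describe all the fibres in Theorem \ref{thm:iso} and give an explicit example in Remark \ref{rem:example}. Our method needs the lift of the hyperelliptic involution. It does not cover non-abelian coverings without such a lift, nor coverings $f$ of non-hyperelliptic curves.

The proof starts from an idea of \cite{NOS} and \cite{BNOS}: the automorphisms of $(P,\Xi)$ fixing the kernel of the polarisation pointwise come from $X$. This yields the quotients $X_j$ of $X$ by the lifts $j$ of the hyperelliptic involution, and the problem is to glue them. For cyclic coverings of prime degree this is done in \cite{NOPS,Sh} by theta-duality. We use instead that the image of $X$ in $X_j\times X_k$ usually has negative self-intersection, so that it is determined by its cohomology class. This leaves the elementary abelian $2$-groups, where we identify the branch points by means of $2$-torsion points, and a few groups of order at most 12.

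Section \ref{sec:prel} contains the recovery of the group action. Section \ref{sec:elem} deals with elementary abelian $2$-groups and Section \ref{sec:gen} with the self-intersection argument. The remaining groups are treated in Section \ref{sec:small}, where we complete the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:prel}

Curves are smooth, connected and projective over $\CC$. An isomorphism of coverings is a compatible pair of isomorphisms between the sources and between the targets. We use the Torelli theorem in its strong form: if $\varphi$ is a polarised isomorphism between the Jacobians of two curves of genus at least 2, then $\pm\varphi=\psi_*$ for an isomorphism $\psi$ of the curves, and $\psi$ is determined by $\psi_*$. We also use that the pullback of Jacobians under a covering is injective unless the covering factors through a non-trivial \'etale covering of the base \cite[Proposition 11.4.3]{BL}.

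\subsection{Automorphisms of Prym varieties}
Let $f:X\to C$ be any \'etale covering of degree $n\geq2$ of a curve of genus $g\geq2$, and put $A=f^*JC$. Then $\dim P=(n-1)(g-1)$ and the kernel of the polarisation is $K(\Xi)=A\cap P$, see \cite[\S12.1]{BL}. If $f$ is Galois with group $G$, then $\ker f^*$ is dual to $G^{ab}$, so
\begin{equation}\label{eq:chi}
\chi(\Xi)=\chi(\Theta_X|_A)=n^g/|G^{ab}|.
\end{equation}

Let $\Gamma$ be the group of automorphisms of $X$ lying over the identity of $C$ or, if $C$ is hyperelliptic, over its hyperelliptic involution $\iota$. Let $\e:\Gamma\to\{\pm1\}$ be the character whose kernel is the group $G$ of deck transformations. An element $\gamma\in\Gamma$ acts on $A$ by $\e(\gamma)$. Conversely, an automorphism $\gamma$ of $X$ acting on $A$ by $\pm1$ belongs to $\Gamma$. Indeed, it satisfies $\Nm_f\circ\gamma=\pm\Nm_f$, so the Abel--Jacobi embedding shows that it descends to an automorphism of $C$ acting by $\pm1$ on $JC$.

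Put $\rho(\gamma)=\e(\gamma)\gamma|_P$, and for $\gamma\neq1$ let $F(\gamma)$ be the number of fixed points of $\gamma$. The Lefschetz formula gives
\begin{equation}\label{eq:trace}
\tr\big(\rho(\gamma)\mid H_1(P,\QQ)\big)=
\begin{cases}
2-2g&\text{if }\gamma\in G\setminus\{1\},\\
F(\gamma)-2-2g&\text{if }\gamma\notin G.
\end{cases}
\end{equation}
Denote by $\Aut_0(P)$ the group of automorphisms of $(P,\Xi)$ that are the identity on $K(\Xi)$. The argument for the next lemma is that of \cite[Proposition 3.1]{NOS} and \cite[Proposition 2.1]{BNOS}.

\begin{lem}\label{lem:aut}
The homomorphism $\rho:\Gamma\to\Aut_0(P)$ is surjective. Its kernel is generated by the hyperelliptic involution if $X$ is hyperelliptic, and is trivial otherwise.
\end{lem}
\begin{proof}
Since $JX$ is obtained by gluing $A$ and $P$ along $K(\Xi)$, restriction identifies the group of polarised automorphisms of $JX$ that are trivial on $A$ with $\Aut_0(P)$. By the Torelli theorem such an automorphism is $\pm\gamma$ with $\gamma\in\Aut(X)$. Then $\gamma$ acts by $\pm1$ on $A$, so $\gamma\in\Gamma$ and the sign is $\e(\gamma)$. Finally, $\rho(\gamma)=1$ if and only if $\gamma$ acts by $\pm1$ on $JX$.
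\end{proof}

\subsection{Symmetric coverings}
\begin{lem}\label{lem:lift}
An \'etale $G$-covering $X\to H$ of a hyperelliptic curve is symmetric if $G$ is abelian, and then the lifts of $\iota$ act on $G$ by inversion. It is also symmetric if $g=2$ and $G$ has an abelian subgroup $G_0$ of index $2$.
\end{lem}
\begin{proof}
The first claim holds because $\iota$ acts by $-1$ on $H_1(H,\ZZ)$. In the second case $X/G_0$ is an \'etale double covering of a genus 2 curve, hence hyperelliptic (\cite[\S2]{BO1}). Its hyperelliptic involution lifts to $X$ by the first claim, and a lift acts by $-1$ on $A$.
\end{proof}

Let $f:X\to H$ be symmetric. Then $X\to\PP^1$ is Galois with group $\Gamma$ of order $2n$, and it has ramification index 2 over a set $B$ of $2g+2$ points. This map determines $f$, since $H$ is the only intermediate double covering branched along all of $B$.

The set $I=\{\gamma\neq1: F(\gamma)>0\}$ consists of involutions outside $G$ and generates $\Gamma$. For $j\in I$, let $\kappa(j)$ be the size of its conjugacy class, and let $b(j)$ be the number of points of $B$ with local monodromy in this class. Then $F(j)=n\,b(j)/\kappa(j)$. For a subgroup $N\subset\Gamma$ the Hurwitz formula reads
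\begin{equation}\label{eq:RH}
2n(g-1)=|N|\,\big(2g(X/N)-2\big)+\sum_{j\in N\cap I}F(j).
\end{equation}
For $j\in I$ we write $\pi_j:X\to X_j=X/\gen j$. The map $\pi_j^*$ identifies $JX_j$ with $\im(1+j)\subset P$, and $\Xi$ restricts to twice its principal polarisation.

Suppose that $\Gamma$ is abelian, or equivalently that $G$ is an elementary abelian $2$-group. Then $B$ is the disjoint union of the \emph{blocks} $B_j$, $j\in I$, where $B_j$ consists of the $b(j)$ points with monodromy $j$. The labelled blocks determine $X\to\PP^1$. Since $|B|$ is even and $\prod j^{b(j)}=1$, \emph{the number of blocks of odd size is even and different from $2$}. We denote by $R_p$ the reduced fibre of $X$ over $p\in B$, so that $R_p-R_q\in JX[2]$.

\subsection{Coverings with isomorphic Prym varieties}
From now on $f:X\to H$ is symmetric, with non-cyclic group $G$ of order $n$. We let $f':X'\to C'$ be an \'etale covering of a curve of genus $g'\geq2$ and fix a polarised isomorphism $\varphi:P\to P'$. Objects attached to $f'$ carry a prime.

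We first record a formula for the case where both coverings are symmetric and $\Gamma$, $\Gamma'$ are abelian. Suppose that an isomorphism of quotients $X/N\to X'/N'$, whose Jacobians lie in $P$ and $P'$, induces $\pm\varphi$ and lies over $\mu\in PGL_2$. If $p,q$ are branch points of $X/N\to\PP^1$, then $R_p$ and $R_q$ are pullbacks of reduced fibres of $X/N$. Hence
\begin{equation}\label{eq:R}
\varphi(R_p-R_q)=R'_{\mu p}-R'_{\mu q}.
\end{equation}

\begin{prop}\label{prop:equiv}
The covering $f'$ is symmetric of degree $n$, and $g'=g$. Moreover, either $f'\simeq f$, or there is an isomorphism $\Gamma\simeq\Gamma'$ that preserves $\e$ and $F$ and makes $\varphi$ equivariant.
\end{prop}
\begin{proof}
If $X$ has a hyperelliptic involution $h$, then each $\s\in G\setminus\{1\}$ fixes a point of $X/\gen h$, so $\s h\in I$ and $\s^2=1$. As $G$ embeds in $PGL_2$, we get $\Aut_0(P)\simeq G\simeq\ZZ_2^2$ and $\Gamma=G\times\gen h$. If $X$ is not hyperelliptic, then $|\Aut_0(P)|=2n\geq8$. The images of $G$ and $G'$ in $\Aut_0(P)\simeq\Aut_0(P')$ have index at most 2, so in both cases they share a non-trivial element. By \eqref{eq:trace} we get $g'=g$, and comparing dimensions gives $n'=n$.

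\emph{Step 1: $X$ is hyperelliptic.} Choose $\s'\in G'\setminus\{1\}$, corresponding to $\s\in G$. The Prym variety of $X'\to X'/\gen{\s'}$ is isomorphic to $\im(1-\s)=JX_{\s h}$, a hyperelliptic Jacobian of dimension $2g-2$. For $g\geq3$ the singular locus of its theta divisor has dimension $2g-5$. By \cite[\S7]{M}, for an \'etale double covering of a non-hyperelliptic curve of genus $m\geq5$ this dimension is at most $m-5$. Hence $X'/\gen{\s'}$, which has genus $2g-1$, is hyperelliptic. For $g=2$ this is automatic.

The two lifts of its hyperelliptic involution lie in $\Gamma'\setminus G'$ and have $8g$ fixed points in total. By \eqref{eq:trace}, the image of one of them in $\Aut_0(P')$ has positive trace. All non-trivial elements of this group have trace $2-2g$, so that image is trivial. Thus $X'$ is hyperelliptic and $\Gamma'=G'\times\gen{h'}$ has order 8. The isomorphism $G\simeq G'$, extended by $h\mapsto h'$, is as required.

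\emph{Step 2: $X$ is not hyperelliptic.} Since $|\Gamma'|\leq2n$, Lemma \ref{lem:aut} shows that $f'$ is symmetric and $\rho'$ is bijective. We identify $\Gamma$ and $\Gamma'$ through $\rho$ and $\rho'$. If $\e=\e'$, we are done by \eqref{eq:trace}. So assume $\e\neq\e'$, and put $G_0=G\cap G'$ and $N=\ker(\e\e')$.

By \eqref{eq:trace}, each of the $n/2$ elements of $G'\setminus G_0$ has four fixed points on $X$. The other $2gn$ ramification points are fixed by elements of $N$, so $X/N$ is rational by \eqref{eq:RH}. The coset $G'\setminus G_0$ consists of involutions, and likewise so does $G\setminus G_0$. Both cosets therefore act on $G_0$ by inversion, so $G_0$ is central in $N$ and $N$ is abelian. As $X/N$ is rational, $N$ is generated by involutions. Hence $\Gamma=G\cup G'\cup N$ has exponent 2. Then $n$ divides all values of $F$, so $n=4$.

The two elements of $G'\setminus G_0$ have blocks of size 1. So the two elements $j,k$ of $N\setminus G_0$ have blocks of odd size, with $b(j)+b(k)=2g$. By \eqref{eq:RH} we have $g(X_j)=b(k)-1$ and $g(X_k)=b(j)-1$. Since $X$ is not hyperelliptic, $b(j),b(k)\geq3$. The same holds on $X'$.

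\emph{Step 3: in this last situation $f'\simeq f$.} The map $\varphi$ commutes with $j$ and $k$, so it gives an isomorphism $X_j\to X'_j$. On both curves $k$ is the hyperelliptic involution, and $\varphi$ conjugates every $\gamma$ to $\pm\gamma$. So this isomorphism identifies the Galois groups over $\PP^1$. It lies over some $\mu_j\in PGL_2$, which maps $B_k$ to $B'_k$ and the blocks of size 1 to the blocks of size 1. We define $\mu_k$ in the same way.

The curves $W=X/G'$ and $W'=X'/G$ are double coverings of $\PP^1$ of genus $g-1\geq2$, branched along $B_j\cup B_k$ and $B'_j\cup B'_k$. Their Jacobians embed in $P$ and $P'$, with four times the principal polarisation, as the largest abelian subvarieties on which $\rho$ and $\rho'$ act by $\e\e'$. So $\varphi$ gives an isomorphism $W\to W'$ lying over some $\mu\in PGL_2$. For distinct $p,q\in B_k$, formula \eqref{eq:R} gives
\[R'_{\mu p}-R'_{\mu q}=R'_{\mu_jp}-R'_{\mu_jq}.\]
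Distinct pairs of Weierstrass points define distinct points of $JW'$, so $\{\mu p,\mu q\}=\{\mu_jp,\mu_jq\}$. Since $b(k)\geq3$, we get $\mu=\mu_j$, and similarly $\mu=\mu_k$. Thus $\mu$ matches the two partitions into four blocks. These partitions determine the coverings, because the only relation between the four monodromies in $\ZZ_2^3$ is that their product is trivial.
\end{proof}

In the sequel we may therefore assume that $\Gamma=\Gamma'$, that $\e$ and $F$ agree and that $\varphi$ is equivariant. By \eqref{eq:RH}, corresponding quotients of $X$ and $X'$ have the same genus.

For $j\in I$ with $g(X_j)\geq2$, we choose an isomorphism
\[\psi_j:X_j\to X'_j\qquad\text{with}\qquad(\psi_j)_*=\pm\varphi|_{JX_j}.\]
For $\gamma\in\Gamma$, the isomorphism $\gamma\psi_j\gamma^{-1}$ between the quotients by $\gamma j\gamma^{-1}$ induces $\pm\varphi$ with the same sign. In particular $\psi_j$ commutes with the centraliser of $j$.

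\begin{lem}\label{lem:closure}
If $j$ is not central in $\Gamma$ and $\psi_j$ lies over an automorphism of $\PP^1$, then $f'\simeq f$.
\end{lem}
\begin{proof}
The curves $X$ and $X'$ are the Galois closures of $X_j$ and $X_j'$ over $\PP^1$.
\end{proof}

\section{Non-cyclic coverings: Elementary abelian case}\label{sec:elem}

In this section $\Gamma$ is abelian. There are at least three blocks, since $|\Gamma|\geq8$. The isotropic Klein coverings in genus 2 are those with three blocks of size 2, see \cite[\S4]{BO1}.

\begin{thm}\label{thm:elem}
If $f$ is not an isotropic Klein covering of a genus $2$ curve, then $f'\simeq f$.
\end{thm}
\begin{proof}
By \eqref{eq:RH}, we have $g(X_j)\geq2$ if and only if $b(j)\leq2g-3$. In that case $\psi_j$ is $\Gamma$-equivariant, so it lies over some $\mu_j\in PGL_2$. Distinct elements of $I$ have distinct images in $\Gamma/\gen j$, hence $\mu_j(B_l)=B'_l$ for all $l\neq j$. It suffices to find one element of $PGL_2$ that matches all the blocks. In particular, we are done if $\mu_j=\mu_k$ for some $j\neq k$.

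Suppose first that $b(l)\geq3$ for some $l$, and choose two other elements $j,k\in I$. Then $b(j),b(k)\leq2g-3$, since otherwise the sizes would be $2g-2,1,3$, exactly two of which are odd. Take $p\in B_l$, $q\in B_k$ and $s\in B_j$. The point
\[R_s-R_q=(R_p-R_q)-(R_p-R_s)\]
lies in $JX_l$. We apply $\varphi$, using \eqref{eq:R} for $\psi_j$ on the first term and for $\psi_k$ on the second. As $R'_{\mu_jq}$ and $R'_{\mu_ks}$ are pullbacks from $X'_l$, we find a function $h$ on $X'$ and a divisor $E$ on $X_l'$ with
\[\operatorname{div}h=R'_{\mu_jp}-R'_{\mu_kp}+(\pi'_l)^*E.\]
This divisor is $l$-invariant, so $l^*h=\pm h$. Therefore the orders of $h$ at the fixed points of $l$ all have the same parity. If $\mu_jp\neq\mu_kp$, they would be odd over these two points and even over a third point of $B'_l$. So $\mu_j$ and $\mu_k$ agree on $B_l$, and hence are equal.

Suppose now that all blocks have size at most 2. There are four elements $j_1,\dots,j_4\in I$ with $b(j_a)\leq2g-3$: for $g\geq3$ any four will do, and for $g=2$ there are at least four blocks of size 1. Write $\mu_a=\mu_{j_a}$ and $\nu_{ab}=\mu_a^{-1}\mu_b$. The map $\nu_{ab}$ preserves every block other than $B_{j_a}$ and $B_{j_b}$. These contain at least four points, so $\nu_{ab}^2=1$.

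We may assume that the $\mu_a$ are distinct. Then $\nu_{12},\nu_{13},\nu_{14}$ are distinct involutions, and they commute because $\nu_{1a}\nu_{1b}=\nu_{ab}$. As $PGL_2$ does not contain $\ZZ_2^3$, we get $\nu_{12}=\nu_{13}\nu_{14}=\nu_{34}$. So $\nu_{12}$ preserves $B_{j_1}$ as well. Hence $\mu_1(B_{j_1})=\mu_2(B_{j_1})=B'_{j_1}$, and $\mu_1$ matches all the blocks.
\end{proof}

\subsection{Isotropic Klein coverings of genus 2 curves}\label{sec:iso}
On binary quadratic forms $q=\alpha v_0^2+2\beta v_0v_1+\gamma v_1^2$ consider the symmetric bilinear form with $(q,q)=\beta^2-\alpha\gamma$. The group $SL_2$ acts on this space through its quotient $SO_3$. A pair of distinct points of $\PP^1$ is the zero set of a \emph{unit form}, that is, one with $(q,q)=1$, which is unique up to sign. Two pairs are disjoint if and only if $(q,q')^2\neq1$.

The isotropic Klein covering given by three unit forms with disjoint zero sets is
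\[Y=\{r_i^2=q_i(v_0,v_1),\ i=1,2,3\}\longrightarrow H=\{y^2=q_1q_2q_3\},\qquad y=r_1r_2r_3,\]
where $Y\subset\PP^4$. Put $c_1=(q_2,q_3)$, $c_2=(q_3,q_1)$ and $c_3=(q_1,q_2)$. Every triple $c\in(\CC\setminus\{\pm1\})^3$ occurs, and it determines $(q_1,q_2,q_3)$ up to $O_3=\pm SO_3$. Indeed, $q_2$ and $q_3$ span a non-degenerate plane, and $q_1$ is then determined up to the reflection in this plane. So the coverings are classified by the triples $c$, up to permutations and changes of two signs.

Let $j_i$ be the involution $r_i\mapsto-r_i$ and let $Z_i=Y/\gen{j_i}$, a curve of genus 1. The product of the other two involutions acts freely on $Z_i$, so it is the translation by a point $\tau_i\in JZ_i$ of order 2. The description of the Prym variety in the next lemma agrees with \cite[\S4.2]{BO1}.

\begin{lem}\label{lem:iso}
\begin{enumerate}
\item The pullback of $JH[2]$ to $JY$ is $\{0,\tau_1,\tau_2,\tau_3\}$.
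\item The Prym variety of $Y\to H$ is $(JZ_1\times JZ_2\times JZ_3)/\gen\tau$, where $\tau=(\tau_1,\tau_2,\tau_3)$, and $\Xi$ pulls back to twice the product polarisation. Moreover $JZ_i\cap K(\Xi)=\gen{\tau_i}$.
\item There is an even function $t_i$ of degree $2$ on $JZ_i$ with $t_i(0)=0$ and $t_i(\tau_i)=\infty$, whose values at the other two points of order $2$ are the roots of $t^2-2c_it+1$.
\end{enumerate}
\end{lem}
\begin{proof}
On $Z_1$ the classes $[x+j_2x]$ and $[x+j_3x]$ are independent of $x$ and differ by $\tau_1$. They contain the reduced fibres over the zeros of $q_3$ and of $q_2$ respectively. The same holds for $Z_2$ and $Z_3$. Since $JH[2]$ is generated by differences of Weierstrass points, this gives (1), with $\tau_1+\tau_2+\tau_3=0$.

The $JZ_i$ are mutually orthogonal, because they belong to different characters. By \eqref{eq:chi}, the addition map from their product to the Prym variety has degree $8/4=2$. So its kernel is $\gen\tau$ and $K(\Xi)=\tau^\perp/\gen\tau$, which proves (2).

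The curve $Z_1\subset\PP^3$ is the base locus of the pencil of quadrics
\[Q_t=(r_3^2-q_3)-t(r_2^2-q_2).\]
A secant line of $Z_1$ lies on exactly one $Q_t$, and each ruling cuts out a complete pencil of degree 2. This defines a double covering $\Pic^2(Z_1)\to\PP^1$ branched at the four cones. The rulings of $Q_0$ and $Q_\infty$ give $[x+j_2x]$ and $[x+j_3x]$. The other two cones occur at the zeros of $(q_3-tq_2,q_3-tq_2)=t^2-2c_1t+1$. Taking $[x+j_2x]$ as the origin we obtain $t_1$. We define $t_2$ and $t_3$ by permuting the indices cyclically.
\end{proof}

\begin{thm}\label{thm:iso}
Let $f$ be the isotropic Klein covering with invariants $(c_1,c_2,c_3)$. The \'etale coverings of curves of genus at least $2$ with the same polarised Prym variety are $f$ and the isotropic Klein covering with invariants $(-c_1,c_2,c_3)$. These two are isomorphic if and only if $c_1c_2c_3=0$.
\end{thm}
\begin{proof}
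Let $a_i^{\pm1}$ be the roots of $t^2-2c_it+1$. By Lemma \ref{lem:iso}(3), the pair $(JZ_i,\tau_i)$ is classified by their ratio $a_i^{\pm2}$, that is, by $a_i^2+a_i^{-2}=4c_i^2-2$. By Lemma \ref{lem:iso}(2), the polarised Prym variety therefore depends only on the $c_i^2$.

Conversely, let $f'\not\simeq f$ have the same Prym variety. By Proposition \ref{prop:equiv} it is an isotropic Klein covering and $\varphi(JZ_i)=JZ'_i$. Lemma \ref{lem:iso}(2) gives $\varphi(\tau_i)=\tau'_i$, so $c'_i=\pm c_i$. The last assertion follows because permutations and changes of two signs preserve $c_1c_2c_3$.
\end{proof}

\begin{rem}\label{rem:example}
The triples of pairs
\[\{0,\infty\},\ \{1,9\},\ \{2,-1\}\qquad\text{and}\qquad\{0,\infty\},\ \{1,9\},\ \{3,-\tfrac32\}\]
have invariants $(-\frac16,\frac13,\frac54)$ and $(\frac16,\frac13,\frac54)$. They give different coverings with the same polarised Prym variety. In \cite[\S4]{BO1} the Prym variety is written as the quotient of a genus 3 Jacobian by a point of order 2, and the covering is recovered from that Jacobian. The gap is that the quotient does not determine the Jacobian.
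\end{rem}

\section{Non-cyclic coverings: General case}\label{sec:gen}

From now on $\Gamma$ is not abelian.

\begin{thm}\label{thm:neg}
If some non-central $j\in I$ satisfies $F(j)<n(g-1)$, then $f'\simeq f$.
\end{thm}
\begin{proof}
By \eqref{eq:RH} we have $g(X_j)\geq2$. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $\psi_k$ induces $\varphi$ for every conjugate $k$ of $j$. Then $\gamma\psi_k\gamma^{-1}=\psi_{\gamma k\gamma^{-1}}$ for all $\gamma\in\Gamma$.

Let $k\neq j$ be a conjugate of $j$. The maps
\[(\pi_j,\pi_k):X\to X_j\times X_k,\qquad(\psi_j^{-1}\pi'_j,\psi_k^{-1}\pi'_k):X'\to X_j\times X_k\]
are birational onto irreducible curves $T$ and $T'$, each of degree 2 over both factors. As correspondences, $T$ and $T'$ induce the homomorphisms $1+k$ and $\varphi^{-1}(1+k)\varphi$ from $JX_j$ to $JX_k$. These are equal, so $T$ and $T'$ have the same cohomology class by the K\"unneth formula.

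The pullback of $T$ to $X\times X$ is the sum of the graphs of $1$, $j$, $k$ and $kj$. Each graph has self-intersection $2-2g(X)=-2n(g-1)$, and the graphs of distinct elements $\gamma,\delta$ have intersection number $F(\gamma^{-1}\delta)$. Since $F(jk)=0$, we obtain
\[T\cdot T'=T^2=F(j)+F(k)-2n(g-1)<0.\]
Hence $T=T'$, and there is a unique isomorphism $\Psi_{jk}=\Psi_{kj}:X\to X'$ lying over both $\psi_j$ and $\psi_k$.

If $l$ is a third conjugate, the elements
\[\Psi_{jk}^{-1}\Psi_{jl}\in\gen j,\qquad\Psi_{jl}^{-1}\Psi_{kl}\in\gen l,\qquad\Psi_{kl}^{-1}\Psi_{jk}\in\gen k\]
have product 1. Applying $\e$, we see that an even number of them are non-trivial. Two distinct involutions do not have product 1, so all three are trivial. Thus $\Psi=\Psi_{jk}$ does not depend on the pair of conjugates. By uniqueness, $\gamma\Psi\gamma^{-1}=\Psi$ for all $\gamma\in\Gamma$. So $\Psi$ descends to the quotients by $G$.
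\end{proof}

\begin{prop}\label{prop:rest}
Suppose that $F(l)\geq n(g-1)$ for every non-central $l\in I$. Choose non-commuting $j,k\in I$, put $D=\gen{j,k}$ and let $r$ be the order of $jk$. Then $X/D$ is rational and $(g,n,r)$ is one of
\[(2,6,3),\qquad(3,6,3),\qquad(2,12,3),\qquad(2,8,4).\]
In the last three cases $F(j)=F(k)=n(g-1)$.
\end{prop}
\begin{proof}
The $r\geq3$ reflections of the dihedral group $D$ are non-central elements of $I$. So \eqref{eq:RH} gives
\[2n(g-1)\geq2r\big(2g(X/D)-2\big)+rn(g-1).\]
Hence $X/D$ is rational and $(r-2)(g-1)\,n/r\leq4$. In case of equality $F(j)=F(k)=n(g-1)$. Since $G$ is non-cyclic and contains $jk$, the number $n/r$ is an integer greater than 1. This leaves the listed triples and $(2,9,3)$. In the latter case $G=\ZZ_3^2$, so the nine lifts of $\iota$ are conjugate by Lemma \ref{lem:lift}. Then $F(j)=6<9$, a contradiction.
\end{proof}

\section{Coverings of small degree}\label{sec:small}

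We keep the hypothesis and notation of Proposition \ref{prop:rest}. For $g=2$ the hypothesis says that $b(l)\geq\kappa(l)$ for every $l\in I$.

\subsection{Degrees 6 and 12}
\begin{prop}\label{prop:12}
If $(g,n)=(3,6)$ or $(2,12)$, then $f'\simeq f$.
\end{prop}
\begin{proof}
Here $D\simeq S_3$ and $F(j)=12$, so $X_j$ has genus 4. The map $X_j\to X/D$ is given by a base point free pencil $L$ of degree 3. Hence $X_j$ is not hyperelliptic, and its only pencils of degree 3 are $L$ and $\omega_{X_j}\otimes L^{-1}$. Everything below applies equally to $X'$. By Lemma \ref{lem:closure}, it is enough to show that $\psi_j$ descends to $\PP^1$.

Let $(g,n)=(3,6)$. Since $S_3$ has trivial centre and no outer automorphisms, $\Gamma=D\times\gen z$ for an involution $z$. As $G$ is not cyclic, $z\notin G$. The two branch points of $X/D\to\PP^1$ have monodromy $z$, the only involution outside $D\cup G$. So $F(z)=12$, and $X_j/\gen z$ has genus 1 by \eqref{eq:RH}. The ramification divisor of $X_j\to X_j/\gen z$ is thus canonical, and it consists of two fibres of $X_j\to X/D$. Hence $L^2\simeq\omega_{X_j}$ and the pencil is unique. So $\psi_j$ descends to $X/D$. Since it commutes with $z$, it descends to $\PP^1$.

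Let $(g,n)=(2,12)$, and suppose that $S=\gen{jk}$ is normal in $G$, hence in $\Gamma$. If $l\in I$ inverts $S$, then $S$ acts freely on the class of $l$, so $3$ divides $\kappa(l)$ and $b(l)\geq3$. Moreover $b(j)=\kappa(j)\in\{3,6\}$. The number of branch points whose monodromy inverts $S$ is even. Therefore all six have this property, and $I$ consists of at most two classes. Then $G$ centralises $S$, so $G\simeq\ZZ_3\times\ZZ_2^2$. By Lemma \ref{lem:lift} we get $\Gamma/S\simeq\ZZ_2^3$, which is not generated by two classes. This is a contradiction.

So the Sylow $3$-subgroups of $G$ are not normal, which means that $G\simeq A_4$. The group $\Gamma$ is then $A_4\times\ZZ_2$ or $S_4$, and only the latter contains $S_3$. The transposition $j$ lies in two conjugates $D_1,D_2$ of $D$, and these give the two pencils of degree 3 on $X_j$. Hence $\psi_j$ respects the pair of subfields $\CC(X)^{D_1}$, $\CC(X)^{D_2}$. It therefore respects their intersection $\CC(X)^\Gamma=\CC(\PP^1)$.
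\end{proof}

The $S_3$-coverings of genus 2 curves are the Galois closures of the triple coverings studied in \cite{LO}. The decomposition in the next proof is analogous to that of \cite{R} for cyclic coverings.

\begin{prop}\label{prop:S3}
There are two non-isomorphic symmetric $S_3$-coverings of genus $2$ curves with isomorphic polarised Prym varieties.
\end{prop}
\begin{proof}
Let $t=U(x)/V(x)$ be a rational function of degree 3 with four simple branch points, all different from $0$ and $\infty$. Its Galois closure $E$ has genus 1. Let $X$ be the curve with function field $\CC(E)(\sqrt t)$, which is Galois over $\CC(t)$ with group $\Gamma=S_3\times\gen z$. Let $G\simeq S_3$ be the kernel of the character that is $-1$ on $z$ and on the transpositions. It acts freely on $X$, with quotient of genus 2. We have $X_z=E$, and for a transposition $j$ the curve $X_j$ is $y^2=UV$.

Let $\s\in S_3$ have order 3, and consider
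\[JE\times JX_j\times JX_j\to P,\qquad(e,x_1,x_2)\mapsto e+x_1+\s x_2.\]
The transpositions act by $-1$ on $JE$, so the first factor is orthogonal to the others. As $X/S_3$ is rational, we have $(1+j)\s=\s+\s^{-1}=-1$ on $JX_j$. With respect to the principal polarisations, the pullback of $\Xi$ is therefore
\[(2)\oplus\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.\]
Its Euler characteristic is $2\cdot3^2=18$, which equals $\chi(\Xi)$ by \eqref{eq:chi}. So the map is an isomorphism, and $(P,\Xi)$ depends only on the curves $E$ and $X_j$.

Now take
\[t_1=\frac{x(x^2+5x-5)}{x^2+5x+10},\qquad t_2=\frac{x(x^2+5x+10)}{x^2+5x-5}.\]
Both have simple zeros and poles, and they give the same curve $X_j$. Computing the discriminant in $w$ of $(U(x)V(w)-U(w)V(x))/(x-w)$, we find that their Galois closures are
\[y^2=x^4-60x^2-200x-300\qquad\text{and}\qquad y^2=3x^4+20x^3+30x^2-25.\]
These quartics have distinct roots, so both maps have four simple branch points. The invariant $12ae-3bd+c^2$ of a quartic $ax^4+bx^3+cx^2+dx+e$ vanishes for both. So both curves have $j$-invariant 0, and the two Prym varieties are isomorphic.

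The ramification points of $t_1$ and $t_2$ are the roots of
\[x^4+10x^3+60x^2+100x-50\qquad\text{and}\qquad x^4+10x^3-50x-50,\]
for which the same invariant equals $0$ and $900$. So $t_1$ and $t_2$ are not isomorphic as coverings. Since $t$ is recovered as the quotient of $X\to\PP^1$ by a Sylow $2$-subgroup of $\Gamma$, the two $S_3$-coverings are not isomorphic either.
\end{proof}

\subsection{Degree 8}
Let $(g,n)=(2,8)$, and write $j_1=j$, $j_2=k$ and $z=(j_1j_2)^2$. The subgroup $D$ has index 2, so $z$ is central in $\Gamma$. The map $X/D\to\PP^1$ has two branch points; let $j_3\notin D$ be a local monodromy at one of them. Then $\kappa(j_3)\leq b(j_3)\leq2$.

An outer automorphism of order 2 of $D$ fixes only two elements, so $j_3$ acts on $D$ by an inner automorphism. Thus $\Gamma/\gen z\simeq\ZZ_2^3$, and $b(j_i)=\kappa(j_i)=2$ for $i=1,2$. The two remaining branch points have the same monodromy modulo $z$, since the product of all six is trivial. It follows that $Y=X/\gen z\to H$ is an isotropic Klein covering, for which we use the notation of Section \ref{sec:iso}. Let $\eta\in JY[2]$ define the \'etale double covering $X\to Y$.

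\begin{lem}\label{lem:eta}
We have $\eta=\xi_1+\xi_2+\xi_3$ with $\xi_i\in JZ_i[2]$. For the double covering of $Y$ defined by any such sum, the lifts of the two involutions other than $j_i$ commute if and only if $\xi_i\in\gen{\tau_i}$.
\end{lem}
\begin{proof}
Let $\zeta\in JY[2]$ be invariant under $j_1,j_2,j_3$. These involutions have fixed points, so they lift to involutions of the double covering defined by $\zeta$. Let $w_i(\zeta)\in\ZZ_2$ be the commutator of the lifts of the two involutions other than $j_i$. It is additive in $\zeta$.

If $\zeta\in JZ_i[2]$, the covering is pulled back from $Z_i$. Then $j_i$ has a central lift, so $w_m(\zeta)=0$ for $m\neq i$. Moreover $w_i(\zeta)$ is the square of a lift of the translation by $\tau_i$ to the double covering of $Z_i$. This square is trivial if and only if $\zeta\in\gen{\tau_i}$, which proves the second claim.

We can therefore subtract from $\eta$ points of the $JZ_i[2]$ so that all the $w_i$ vanish. The resulting class defines an elementary abelian covering of $\PP^1$, so it is pulled back from $JH[2]$. Lemma \ref{lem:iso}(1) now gives the first claim.
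\end{proof}

Consequently, the kernel of $JZ_1\times JZ_2\times JZ_3\to JX$ is generated by $\tau$ and $\xi=(\xi_1,\xi_2,\xi_3)$. The image of $JZ_i$ is $\im\big((1+j_i)(1+z)\big)$, and $\varphi$ maps it to the image of $JZ'_i$. If $j_i$ is not central, then both $j_i$ and $j_iz$ have 8 fixed points. In that case $JZ_i$ embeds in $P$ and $X_{j_i}$ has genus 3. Moreover $\psi_{j_i}$ descends to an isomorphism $Z_i\to Z'_i$ inducing $\pm\varphi$.

\begin{prop}\label{prop:8}
If $(g,n)=(2,8)$, then $f'\simeq f$.
\end{prop}
\begin{proof}
\emph{Case 1: $j_3$ commutes with $j_1$ or $j_2$, say with $j_1$.} We claim that $\varphi(\tau_1)=\tau'_1$. If $j_3$ also commutes with $j_2$, then $\xi_1\in\gen{\tau_1}$. So $\tau_1$ generates the intersection of $JZ_1$ with the image of $JZ_2\times JZ_3$ in $P$. Otherwise $G=\gen{j_1j_2,j_1j_3,z}$ is abelian, so $\eta$ is pulled back from $JH$. Then $JZ_1\cap K(\Xi)=JZ_1\cap A$ can be computed in $JY$, where it equals $\gen{\tau_1}$ by Lemma \ref{lem:iso}(2). Both descriptions are preserved by $\varphi$, which proves the claim.

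Hence the isomorphism $Z_1\to Z'_1$ commutes with $j_3$ and with the translation $j_2j_3$. So it descends to $\PP^1$, and Lemma \ref{lem:closure} applies.

\emph{Case 2: no two of the $j_i$ commute.} Here $G$ is the quaternion group and $\xi_i\notin\gen{\tau_i}$ for all $i$. Put $a_i=t_i(\xi_i)$, so that $a_i+a_i^{-1}=2c_i$. The triple $(a_1,a_2,a_3)$ determines $Y$ together with the points $\xi_i$, so it determines $f$. Replacing one form $q_i$ by $-q_i$ changes the signs of the other two entries.

The element $j_1j_2j_3$ is central in $\Gamma$ and acts on $Z_i$ as the translation by $\tau_i$. It commutes with $\psi_{j_i}$, so $\varphi(\tau_i)=\tau'_i$. Since $\varphi$ maps $\gen{\tau,\xi}$ to $\gen{\tau',\xi'}$, we may choose $\xi'_i=\varphi(\xi_i)$. The function $t_i$ is determined up to a scalar by $\tau_i$, and $a_i^2=t_i(\xi_i)/t_i(\xi_i+\tau_i)$. Hence $a'_i=\pm a_i$. It remains to show that the number of minus signs is even.

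The double covering $X_{j_1}\to Z_1$ is branched at four points $p$, $p+\tau_1$, $\bar p$, $\bar p+\tau_1$, where $p$ and $\bar p$ lie over the two zeros of $q_1$. Let $\delta\in\Pic^2(Z_1)$ be the square root of the branch divisor defining this covering. The class $\delta-p-\bar p$ is $2$-torsion. Replacing $p$ by $p+\tau_1$ if necessary, we arrange that it belongs to $\{0,\xi_1\}$. Then $u=p-\bar p\in JZ_1$ is well defined up to sign, and
\[m=t_1(u)/t_1(\xi_1)\]
depends only on $X_{j_1}\to Z_1$, $\tau_1$ and $\xi_1$. In particular $m'=m$.

To compute $m$, choose coordinates with $q_1=2v_0v_1$, and write $p=(1:0:r_2:r_3)$ and $\bar p=(0:1:\bar r_2:\bar r_3)$. Then $(r_2\bar r_2)^2=c_3^2-1$ and $(r_3\bar r_3)^2=c_2^2-1$. By definition, $t_1(u)$ is the value of $t$ for which $Q_t$ contains the line through $p$ and $j_2\bar p$. The polar form of $Q_t$ at these two points is $(r_3\bar r_3-c_2)+t(r_2\bar r_2+c_3)$. So
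\[t_1(u)=\frac{c_2-r_3\bar r_3}{c_3+r_2\bar r_2},\qquad\text{and hence}\qquad m=a_1^{-1}a_2^{\pm1}a_3^{\pm1}.\]

The exponents in this formula can be taken to be the same for all coverings. To see this, let $\mathcal U$ be the manifold of tuples $(q_1,q_2,q_3,a_1,a_2,a_3)$, where the $q_i$ are unit forms, $a_i+a_i^{-1}=2c_i$ and $a_i\neq\pm1$. The quotient $\mathcal U/SO_3$ is the double covering of $(\CC\setminus\{0,\pm1\})^3$ given by the square root of the Gram determinant. This covering is ramified, so $\mathcal U$ is connected. By Lemma \ref{lem:eta}, each point of $\mathcal U$ defines a covering of the present type, and locally these form a holomorphic family. The two lifts of $j_1$ are conjugate and give the same $m$. So $m$ is a holomorphic function on $\mathcal U$, and it must coincide everywhere with one of the four monomials.

The equality $m'=m$ now shows that $a'_i=-a_i$ for an even number of indices. Hence $f'\simeq f$.
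\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:equiv} we may assume that $\varphi$ is equivariant. If $\Gamma$ is abelian, apply Theorem \ref{thm:elem}. Otherwise either Theorem \ref{thm:neg} applies, or we are in one of the four cases of Proposition \ref{prop:rest}. The first of these is the exception (b), and the others are settled by Propositions \ref{prop:12} and \ref{prop:8}. The assertions about (a) and (b) follow from Theorem \ref{thm:iso} and Proposition \ref{prop:S3}.
\end{proof}

\begin{thebibliography}{BNOS}

\bibitem[BL]{BL} Ch. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BNOS]{BNOS} P. Bor\'owka, J. C. Naranjo, A. Ortega, A. Shatsila, \emph{Finiteness and injectivity of Prym maps for cyclic coverings}, arXiv:2510.01330.

\bibitem[BO1]{BO1} P. Bor\'owka, A. Ortega, \emph{Klein coverings of genus 2 curves}, arXiv:1904.05962. References are to the arXiv version.

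\bibitem[BO2]{BO2} P. Bor\'owka, A. Ortega, \emph{Involutions on hyperelliptic curves and Prym maps}, arXiv:2302.13041.

\bibitem[BO3]{BO3} P. Bor\'owka, A. Ortega, \emph{Klein coverings over hyperelliptic genus 3 curves}, arXiv:2602.18969.

\bibitem[BS]{BS} P. Bor\'owka, A. Shatsila, \emph{Pryms of $\ZZ_3\times\ZZ_3$ coverings of genus 2 curves}, arXiv:2503.23041.

\bibitem[D]{D} R. Donagi, \emph{The tetragonal construction}, Bull. Amer. Math. Soc. 4 (1981), 181--185.

\bibitem[FS]{FS} R. Friedman, R. Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. 67 (1982), 473--490.

\bibitem[LO]{LO} H. Lange, A. Ortega, \emph{Prym varieties of triple coverings}, arXiv:0911.5224.

\bibitem[M]{M} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[NO]{NO} J. C. Naranjo, A. Ortega, \emph{Global Prym--Torelli for double coverings ramified in at least six points}, J. Algebraic Geom. 31 (2022), 387--396.

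\bibitem[NOPS]{NOPS} J. C. Naranjo, A. Ortega, G. P. Pirola, I. Spelta, \emph{Simplicity of Jacobians with few automorphisms}, arXiv preprint, 2024.

\bibitem[NOS]{NOS} J. C. Naranjo, A. Ortega, I. Spelta, \emph{Cyclic coverings of genus 2 curves of Sophie Germain type}, arXiv:2306.02147.

\bibitem[R]{R} J. Ries, \emph{The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann surface}, J. Reine Angew. Math. 340 (1983), 59--69.

\bibitem[Sh]{Sh} A. Shatsila, \emph{Theta-duality and Prym--Torelli for cyclic covers of hyperelliptic curves}, arXiv:2609.14135.

\end{thebibliography}

\end{document}
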